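\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Local and global Gromov hyperbolicity]{Local and global Gromov hyperbolicity of the Kobayashi distance without visibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\C^d$ be a bounded, locally Gromov hyperbolic domain with no analytic disc in its boundary. We prove that $\Omega$ is Gromov hyperbolic for the Kobayashi distance if and only if its first real homology is finite dimensional modulo small loops. No visibility is assumed, and examples show that neither condition can be omitted. For Lipschitz domains in $\C^2$ we prove that local Gromov hyperbolicity alone implies Gromov hyperbolicity and excludes analytic discs from the boundary. The same holds in every dimension if the Kobayashi distance grows logarithmically, and then the Gromov boundary is the Euclidean one.
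\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Biholomorphisms preserve the Kobayashi distance. When this distance is Gromov hyperbolic they extend to the Gromov boundary, and their boundary behavior can be studied by metric methods. It is therefore useful to recognize Gromov hyperbolic domains. Among them are the smooth bounded domains which are strongly pseudoconvex \cite{BB}, convex of finite type \cite{Z1}, or pseudoconvex of finite type in $\C^2$ \cite{Fi}. In $\C^3$, finite type is not enough \cite{Ed}.

All these hypotheses are local. Bracci, Gaussier, Nikolov and Thomas \cite[Theorem~1.2]{BGNT} found a general principle behind this: a bounded domain which is locally Gromov hyperbolic \emph{and locally visible} is Gromov hyperbolic and visible. Visibility was later shown to be a local property by itself \cite{NOT,CGMS1}. For Gromov hyperbolicity, the passage from local to global has, to our knowledge, continued to rest on visibility. See \cite[Section~6.1]{LQWZ} for a recent discussion, and \cite[Proposition~9.1]{BZ} and \cite{CGMS2} for its failure on unbounded domains.

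In this paper we remove visibility and determine what takes its place. We begin with the definitions.

We write $k_\Omega$ for the Kobayashi metric and $K_\Omega$ for the Kobayashi distance of a bounded domain $\Omega\subset\C^d$, and $\D$ for the unit disc. If $K_\Omega$ is complete, $\Omega$ is called {\sl complete hyperbolic}; then $(\Omega,K_\Omega)$ is proper and geodesic. Such a domain is {\sl visible} if for every $\epsilon>0$ some compact subset of $\Omega$ meets all geodesics whose endpoints are at Euclidean distance at least $\epsilon$. By compactness, this agrees with the definition in \cite{BGNT}. It is a {\sl Gromov model domain} if it is Gromov hyperbolic and the identity extends to a homeomorphism from $\overline\Omega$ onto the Gromov compactification $\overline\Omega^G$.

\begin{definition}\label{def:loc}
A bounded domain $\Omega$ is {\sl locally Gromov hyperbolic} if for every $p\in\partial\Omega$ there are an open neighborhood $U$ of $p$ and $\delta>0$ such that every connected component $Y$ of $\Omega\cap U$ is complete hyperbolic and $(Y,K_Y)$ is $\delta$-hyperbolic.
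\end{definition}

In \cite{BGNT}, $\Omega\cap U$ is also required to be connected. Our positive results do not need this, while our counterexamples satisfy it.

\begin{definition}
A {\sl limit disc} of $\Omega$ is a locally uniform limit of holomorphic maps $\varphi_n:\D\to\Omega$ with $\dist(\varphi_n(0),\partial\Omega)\to0$. We consider two conditions.
\begin{itemize}
\item[(D)] Every limit disc of $\Omega$ is constant.
\item[(T)] For every $\epsilon>0$, the quotient of $H_1(\Omega;\R)$ by the span of the loops of Euclidean diameter less than $\epsilon$ is finite dimensional.
\end{itemize}
\end{definition}

Condition (D) holds for all bounded planar domains, by Hurwitz's theorem. It also holds for complete hyperbolic domains with no nonconstant analytic disc in the boundary. Condition (T) involves only the Euclidean geometry of $\Omega$. Here is our main result.

\begin{theorem}\label{thm:main}
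Let $\Omega\subset\subset\C^d$ be a domain satisfying {\rm(D)}. The following are equivalent:
\begin{enumerate}
\item $(\Omega,K_\Omega)$ is complete and Gromov hyperbolic,
\item $\Omega$ is locally Gromov hyperbolic and satisfies {\rm(T)}.
\end{enumerate}
\end{theorem}

As in \cite{BGNT}, the local hyperbolicity in (1)$\Rightarrow$(2) is trivial, since one may take $U=\C^d$. The hypotheses of \cite[Theorem~1.2]{BGNT} give completeness and visibility \cite[Corollary~2.8]{BGNT}, and these imply (D) and (T) by Lemma~\ref{lem:T} below. So Theorem~\ref{thm:main} contains the hyperbolicity statement of that theorem. Conditions (D) and (T) are strictly weaker than visibility. Indeed, every bounded simply connected planar domain satisfies them, but it is visible only if its boundary is locally connected \cite[Corollary~3.4]{BNT}.

We say that $\Omega$ is {\sl locally connected along the boundary} if each boundary point has arbitrarily small neighborhoods whose intersection with $\Omega$ is connected.

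\begin{corollary}\label{cor:main}
Let $\Omega\subset\subset\C^d$ be a locally Gromov hyperbolic domain with no nonconstant analytic disc in $\partial\Omega$. If $\Omega$ has finite first Betti number, or is locally connected along the boundary, then $(\Omega,K_\Omega)$ is complete and Gromov hyperbolic.
\end{corollary}

One might hope that local Gromov hyperbolicity always suffices. It does not, and each of the two conditions is needed.

\begin{theorem}\label{thm:examples}
There are bounded domains $\Omega_1\subset\C$ and $\Omega_2\subset\C^2$ which are locally Gromov hyperbolic, with connected intersections $\Omega_j\cap U$, but not Gromov hyperbolic. The domain $\Omega_1$ satisfies {\rm(D)}. The domain $\Omega_2$ is biholomorphic to a convex domain, and in particular satisfies {\rm(T)}.
\end{theorem}

When the boundary is Lipschitz, (T) is automatic, and we can often deduce (D) from local hyperbolicity as well.

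\begin{theorem}\label{thm:lip}
Let $\Omega\subset\subset\C^d$ be a locally Gromov hyperbolic domain with Lipschitz boundary.
\begin{enumerate}
\item If $d=2$, then $(\Omega,K_\Omega)$ is complete and Gromov hyperbolic, and $\partial\Omega$ contains no nonconstant analytic disc.
\item Let $d$ be arbitrary, and suppose that there are $o\in\Omega$ and $a,b>0$ with
\begin{equation}\label{eq:G}
K_\Omega(o,z)\ge a\log\frac1{\dist(z,\partial\Omega)}-b,\qquad z\in\Omega.
\end{equation}
Then $\Omega$ is a Gromov model domain. In particular it is visible.
\end{enumerate}
\end{theorem}

Thus, for Lipschitz domains in $\C^2$, local and global Gromov hyperbolicity are equivalent with no further hypothesis. Part (1) also shows that, for complete hyperbolic domains in this class, a disc in the boundary obstructs Gromov hyperbolicity. This question, raised by Buckley (see \cite{GS}), had been settled for convex domains \cite{GS,NTT,Z1} and for $\C$-convex domains with $C^1$ or Lipschitz boundary \cite{Z2,BGNT}. In \cite[Theorem~1.12]{BZ} the Gromov boundary is assumed to be the Euclidean one. Part (2) extends \cite[Proposition~4.4]{BGNT} beyond $\C$-convex domains; see Remark~\ref{rem:G}. The Lipschitz hypothesis cannot be omitted from either part: for (1) see Theorem~\ref{thm:examples}, and for (2) consider simply connected planar domains. We do not know whether (1) holds for $d\ge3$, nor whether the domains in (1) must be visible.

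The proof in \cite{BGNT} follows geodesic triangles, which visibility forces into a compact set. We prove a linear isoperimetric inequality instead. A filling of a loop is cut by a Euclidean partition of unity, which by (D) is almost constant on Kobayashi balls near the boundary. The pieces are filled again locally, and the error coming from the interior is removed by compactness. Isoperimetric characterizations of hyperbolicity go back to Gromov \cite{Gr}, and their homological form to Gersten \cite{Ge}; see also \cite{We}. Wang and Zimmer \cite{WZ} applied them to the Kobayashi metric in a different way. Gromov's local-to-global theorem does not apply directly here, since it requires control of the fundamental group and of all large balls, including those in the interior.

Section~\ref{S2} contains preliminary lemmas. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are proved in Section~\ref{S3}, Theorem~\ref{thm:lip} in Section~\ref{S4}, and Theorem~\ref{thm:examples} in Section~\ref{S5}.

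\section{Preliminary results}\label{S2}

In a metric space $(X,d)$ put $(x|y)_o=\frac12(d(o,x)+d(o,y)-d(x,y))$. The space is {\sl $\delta$-hyperbolic} if $(x|z)_o\ge\min\{(x|y)_o,(y|z)_o\}-\delta$ for all $x,y,z,o$. Equivalently,
\begin{equation}\label{eq:4pt}
d(x,z)+d(y,o)\le\max\{d(x,y)+d(z,o),\,d(y,z)+d(x,o)\}+2\delta.
\end{equation}
For geodesic spaces, hyperbolicity is equivalent to uniform thinness of geodesic triangles. It implies that quasi-geodesics with the same endpoints stay at bounded Hausdorff distance \cite[Chapter~III.H]{BH}. Applying this to the two halves of the boundary of a square gives:
\begin{itemize}
\item[($*$)] a Gromov hyperbolic geodesic space does not contain uniformly bi-Lipschitz images of arbitrarily large Euclidean squares.
\end{itemize}

The length $l(\gamma)$ of a curve is its total variation, and $l_\Omega$ denotes length for $K_\Omega$. Since $K_\Omega$ is the integrated form of $k_\Omega$ \cite{Ro}, an infinitesimal inequality valid on an open set passes to distances between nearby points, and hence to lengths of curves in that set. We use this without comment.

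If $\Omega$ is bounded, then $k_\Omega(z;v)\ge c|v|$ for some $c>0$. Royden's localization lemma \cite{Ro} states that, for $U$ open and $z\in\Omega\cap U$,
\[
k_\Omega(z;v)\le k_{\Omega\cap U}(z;v)\le\coth\big(K_\Omega(z,\Omega\setminus U)\big)\,k_\Omega(z;v).
\]
Hence for open sets $V\subset\subset U$ there is $A\geq1$ such that
\begin{equation}\label{eq:royden}
l_\Omega(\gamma)\le l_{\Omega\cap U}(\gamma)\le A\,l_\Omega(\gamma)\quad\text{for all curves $\gamma$ in }\Omega\cap V.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $\Omega\subset\subset\C^d$ be a domain.
\begin{enumerate}
\item If $\Omega$ is locally Gromov hyperbolic, it is complete hyperbolic.
\item If $\Omega$ is complete hyperbolic, its limit discs take values in $\partial\Omega$.
\item If $\Omega$ is complete hyperbolic and satisfies {\rm(D)}, then for each $R$ the Euclidean diameter of the Kobayashi ball of center $z$ and radius $R$ tends to $0$ as $z\to\partial\Omega$.
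\end{enumerate}
\end{lemma}

\begin{proof}
(1) It is enough to show that a curve $\gamma:[0,1)\to\Omega$ of finite length converges in $\Omega$. It has finite Euclidean length, so it converges to some $p\in\overline\Omega$. Suppose $p\in\partial\Omega$, and take $U$ as in Definition~\ref{def:loc}. By \eqref{eq:royden}, a tail of $\gamma$ has finite length in a component of $\Omega\cap U$. This contradicts the completeness of that component.

(2) By properness, a Kobayashi ball of fixed radius leaves every compact set when its center does.

(3) By (D) and Montel's theorem, for each $\eta>0$ we have $|v|\le\eta\,k_\Omega(z;v)$ outside a compact set. Now use the observation in (2).
\end{proof}

\begin{lemma}\label{lem:T}
Let $\Omega\subset\subset\C^d$ be a domain. If $\Omega$ is locally connected along the boundary, it satisfies {\rm(T)}. If $\Omega$ is complete hyperbolic and visible, it satisfies {\rm(D)} and {\rm(T)}.
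\end{lemma}

\begin{proof}
Suppose that $\Omega$ is a finite union of connected open sets $W_i$ of diameter less than $\epsilon/2$. Choose $w_i\in W_i$. Whenever $W_i\cap W_j\ne\emptyset$, join $w_i$ to $w_j$ in $W_i\cup W_j$. Modulo loops contained in these unions, every loop is homologous to a loop in the resulting finite graph. So (T) holds if such covers exist for all $\epsilon$. In the first case they exist by compactness of $\overline\Omega$.

In the second case, fix $o\in\Omega$ and a compact set $Q\ni o$ which meets all geodesics with endpoints at least $\epsilon$ apart. Following a geodesic from $z$ towards $o$, we reach $Q$ without leaving $\overline{B(z,\epsilon)}$. Cover $Q$ by finitely many balls $B(q_i,\epsilon_i)\subset\Omega$ with $\epsilon_i<\epsilon$. Then the components of $\Omega\cap B(q_i,3\epsilon)$ containing $q_i$ cover $\Omega$, and (T) follows.

Finally, a nonconstant limit disc gives points $z_n,w_n$ tending to $\partial\Omega$, with $K_\Omega(z_n,w_n)$ bounded and $|z_n-w_n|\ge\epsilon$ for some $\epsilon>0$. Then $K_\Omega(z_n,Q)$ is bounded, which is impossible.
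\end{proof}

We say that a loop is the {\sl sum} of other loops if this is true for the formal sums of their oriented arcs, with opposite arcs cancelling. The next lemma is a form of Dehn's algorithm.

\begin{lemma}\label{lem:dehn}
Let $X$ be geodesic and $\delta$-hyperbolic, and let $r\ge2\delta$. A loop made of $n$ arcs of length at most $r$ is the sum of at most $n$ loops, each made of at most $7$ arcs of length at most $r$.
\end{lemma}

\begin{proof}
Let $n\ge8$. Among the cyclically ordered endpoints of the arcs, let $x_i$ be farthest from a fixed point $o$. By \eqref{eq:4pt}, $d(x_{i-2},x_{i+2})\le2r+2\delta\le3r$. Replace the four arcs from $x_{i-2}$ to $x_{i+2}$ by a geodesic cut into three equal arcs. This splits off a loop of $7$ arcs and leaves a loop of $n-1$ arcs. Conclude by induction.
\end{proof}

For $1$-Lipschitz real functions $f,g$ and a rectifiable loop $\gamma$, the Stieltjes integral $\oint_\gamma f\,dg$ is additive in $\gamma$. Subtracting a constant from $f$ shows that
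\begin{equation}\label{eq:quad}
\Big|\oint_\gamma f\,dg\Big|\le l(\gamma)^2.
\end{equation}
We use the following version of the isoperimetric criterion. Its proof relies on short detours, as in \cite{Bo}.

\begin{lemma}\label{lem:crit}
A geodesic space $X$ is Gromov hyperbolic if and only if there is $C$ such that
\begin{equation}\label{eq:iso}
\Big|\oint_\gamma f\,dg\Big|\le C\,(l(\gamma)+1)
\end{equation}
for all rectifiable loops $\gamma$ and all bounded $1$-Lipschitz functions $f,g:X\to\R$.
\end{lemma}

\begin{proof}
Necessity follows from Lemma~\ref{lem:dehn} and \eqref{eq:quad}.

Assume \eqref{eq:iso}. Given a geodesic triangle with vertices $a,b,c$, let $t>0$ be the largest distance from a point of one side to the union of the other two. Say it is attained at $x\in[a,b]$. The set $\Gamma=[a,c]\cup[c,b]$ avoids the open ball $B$ of center $x$ and radius $t$.

Let $a'\in[a,x]$ be at distance $2t$ from $x$, or $a'=a$ if $d(a,x)\le2t$. Define $b'\in[x,b]$ in the same way. Join $a'$ and $b'$ to nearest points of $\Gamma$ by geodesics. These have length at most $t$ and avoid $B$. Their endpoints $u,v\in\Gamma$ are within $3t$ of $x$.

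We claim that $u$ and $v$ can be joined outside $B$ by a curve of length at most $28t$. This is clear if they lie on the same side. Otherwise, name them so that $u\in[a,c]$ and $v\in[b,c]$. If $d(u,c)\le10t$, pass through $c$. If not, take $w\in[u,c]$ with $d(u,w)=10t$, and $y\in[a,b]\cup[b,c]$ with $d(w,y)\le t$. If $y$ were on $[a,b]$, we would have $d(a,y)\ge d(a,x)+6t$, and so
\[
d(b,c)\le d(b,y)+t+d(w,c)\le d(b,x)+d(x,c)-12t.
\]
But $d(b,c)=d(b,v)+d(v,c)\ge d(b,x)+d(x,c)-6t$. Hence $y\in[b,c]$, and $[u,w]\cup[w,y]\cup[y,v]$ proves the claim.

We have obtained a loop $\gamma$ of length at most $34t$ which meets $B$ only along $[a',b']$. Take $f=\max\{t-d(x,\cdot),0\}$, and let $g$ be $d(a,\cdot)$ truncated at a large value. Then $|\oint_\gamma f\,dg|=t^2$. So $t^2\le C(34t+1)$, and triangles are uniformly thin.
\end{proof}

\section{Proof of the main result}\label{S3}

We shall use that the loops contained in a fixed compact subset of $\Omega$ span a finite dimensional subspace of $H_1(\Omega;\R)$. Indeed, such a set lies in a finite polyhedron in $\Omega$.

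\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1). By Lemma~\ref{lem:dehn}, $H_1(\Omega;\R)$ is spanned by loops of uniformly bounded Kobayashi length. By Lemma~\ref{lem:basic}(3), each of them has Euclidean diameter less than $\epsilon$ or lies in a compact set depending only on $\epsilon$. This gives (T), and hence (2).

\smallskip
Assume (2). By Lemma~\ref{lem:basic}, $(\Omega,K_\Omega)$ is proper and geodesic. Choose open sets $V_j\subset\subset U_j$, $1\le j\le m$, and $\delta>0$ such that the $V_j$ cover $\partial\Omega$ and all components of the sets $\Omega\cap U_j$ are complete and $\delta$-hyperbolic. Let $A$ be a constant for which \eqref{eq:royden} holds for all $j$, and fix an integer $r\ge\max\{2\delta,3A\}$.

Let $N\subset\Omega$ be a maximal $1$-separated set for $K_\Omega$, and let $\nu(z)\in N$ be a point nearest to $z$. Let $G$ be the graph with vertex set $N$ in which two vertices are adjacent if their distance is at most $3$. We realize each edge by a geodesic of $\Omega$. By properness, $G$ is countable and locally finite. Given a curve from $z$ to $w$ of length at most an integer $n$, cut it into $n$ pieces of length at most $1$ and apply $\nu$ to the division points. This gives an edge path from $\nu(z)$ to $\nu(w)$ with at most $n$ edges, which we call a {\sl shadow} of the curve.

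By a {\sl cycle} we mean a finitely supported real $1$-cycle of $G$. Let $R\ge7r$ be an integer, to be fixed in Step 2. A {\sl cell} is a closed edge path with at most $R$ edges. Let $\Sigma$ be the set of cells, and $[\sigma]$ the cycle defined by $\sigma\in\Sigma$. Only finitely many cells meet a given compact set. For $\beta\in\ell^1(\Sigma)$ put
\[
\partial\beta=\sum_\sigma\beta_\sigma[\sigma],\qquad
q(\beta)=\inf\{\|\beta'\|:\beta'\in\ell^1(\Sigma),\ \partial\beta'=\partial\beta\}.
\]
All norms are $\ell^1$ norms. We have $\|\partial\beta\|\le R\|\beta\|$, and $q$ is a seminorm with $q(\beta)\le\|\beta\|$.

\medskip
\noindent{\bf Step 1.} {\sl If all edges of a cycle $c$ lie in one $V_j$, then $c=\partial\beta$ with $\|\beta\|\le\|c\|$.}

Decompose the flow $c$ into closed edge paths without cancellation. Thus $c=\sum\lambda_i[\gamma_i]$ with $\lambda_i>0$, where $\gamma_i\subset V_j$ has $n_i$ edges and $\|c\|=\sum\lambda_in_i$. Each $\gamma_i$ lies in a component $Y$ of $\Omega\cap U_j$, and its edges have $K_Y$-length at most $3A\le r$. Apply Lemma~\ref{lem:dehn} in $Y$. The new arcs have $K_\Omega$-length at most $r$. Replace each of them by a shadow, using the same shadow for its two occurrences. This writes $[\gamma_i]$ as a sum of at most $n_i$ cells.

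\medskip
\noindent{\bf Step 2.} {\sl If $R$ is large enough, every cycle is a finite linear combination of cells.}

Every loop of sufficiently small Euclidean diameter lies in some $V_j$ or in a fixed compact subset of $\Omega$. By (T), $H_1(\Omega;\R)$ is therefore spanned by finitely many loops together with the loops contained in the sets $\Omega\cap V_j$. All of them may be taken piecewise smooth. Applying Lemma~\ref{lem:dehn} in the components of $\Omega\cap U_j$, we find an integer $n_0$ such that $H_1(\Omega;\R)$ is spanned by loops of length at most $n_0$. Fix $R\ge\max\{7r,n_0\}$.

Compute singular homology with simplices of $K_\Omega$-diameter at most $1$. Send a $1$-simplex from $z$ to $w$ to the edge from $\nu(z)$ to $\nu(w)$, or to $0$ if these vertices coincide. Boundaries of $2$-simplices go to cells. So we obtain a linear map from $H_1(\Omega;\R)$ to the space of cycles modulo the span of the cells. It is onto, because an edge and its shadow differ by a cell. It is zero, because the shadow of a loop of length at most $n_0$ is a cell.

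\medskip
\noindent{\bf Step 3.} {\sl There is a finite set $F\subset\Sigma$ such that, with $\beta^F$ the restriction of $\beta$ to $F$,}
\begin{equation}\label{eq:apriori}
q(\beta)\le\|\partial\beta\|+(R+1)\|\beta^F\|+\tfrac14\|\beta\|,\qquad \beta\in\ell^1(\Sigma).
\end{equation}

Choose smooth functions $\chi_j\ge0$ on $\C^d$, with compact support in $V_j$, such that $\sum\chi_j=1$ near $\partial\Omega$. Cells have Kobayashi diameter at most $3R$. By Lemma~\ref{lem:basic}(3), there is a finite set $F$ such that every cell $\sigma\notin F$ has these properties:
\begin{itemize}
\item $\sum_j\chi_j=1$ on $\sigma$;
\item if $\chi_j$ does not vanish identically on $\sigma$, then $\sigma\subset V_j$;
\item $\sum_j|\chi_j(x)-\chi_j(y)|\le1/(4R)$ for all $x,y\in\sigma$.
\end{itemize}

By continuity, it suffices to prove \eqref{eq:apriori} for finitely supported $\beta$. Put $\beta'=\beta-\beta^F$. Choose a vertex $x_\sigma$ on each cell and an endpoint $x_e$ of each edge, and set
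\[
c_j=\sum_{\sigma\notin F}\chi_j(x_\sigma)\beta_\sigma[\sigma].
\]
Then $c_j$ is a cycle whose edges lie in $V_j$, and $\sum_jc_j=\partial\beta'$. The coefficient of an edge $e$ in $c_j$ is
\[
c_j(e)=\chi_j(x_e)\,\partial\beta'(e)+\sum_{\sigma\notin F}\big(\chi_j(x_\sigma)-\chi_j(x_e)\big)\beta_\sigma\,[\sigma](e).
\]
Summing absolute values over $j$ and $e$, we get
\[
\sum_j\|c_j\|\le\|\partial\beta'\|+\tfrac14\|\beta'\|\le\|\partial\beta\|+R\|\beta^F\|+\tfrac14\|\beta\|.
\]
By Step 1, $q(\beta)\le\|\beta^F\|+\sum_j\|c_j\|$, and \eqref{eq:apriori} follows.

\medskip
\noindent{\bf Step 4.} {\sl There is $C$ such that $q(\beta)\le C\|\partial\beta\|$ for all $\beta\in\ell^1(\Sigma)$.}

Otherwise there are $\beta_n$ with $q(\beta_n)=1$ and $\|\partial\beta_n\|\to0$. By the definition of $q$, we may assume $\|\beta_n\|\le3/2$. Passing to a subsequence, $\beta_n$ converges pointwise to some $\beta$ with $\|\beta\|\le3/2$. Each edge lies on finitely many cells, so $\partial\beta=0$. Since $F$ is finite, \eqref{eq:apriori} gives
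\[
1=q(\beta_n-\beta)\le\|\partial\beta_n\|+(R+1)\|(\beta_n-\beta)^F\|+\tfrac34\longrightarrow\tfrac34,
\]
a contradiction.

\medskip
\noindent{\bf Step 5.} {\sl Conclusion.}

Let $f,g$ be bounded and $1$-Lipschitz for $K_\Omega$. The function $e\mapsto\int_ef\,dg$ on oriented edges is bounded, so it defines a continuous functional on $\ell^1$ chains. By \eqref{eq:quad}, its absolute value on a cell is at most $9R^2$. By Steps 2 and 4, a closed edge path $\gamma$ with $n$ edges therefore satisfies $|\oint_\gamma f\,dg|\le9R^2Cn$.

An arbitrary loop of length $l$ is the sum of its shadow, which has at most $l+1$ edges, and of at most $l+1$ loops of length at most $6$. Hence \eqref{eq:iso} holds, and $\Omega$ is Gromov hyperbolic by Lemma~\ref{lem:crit}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Condition (D) follows from Lemma~\ref{lem:basic}(1) and (2). Condition (T) is obvious in the first case, and follows from Lemma~\ref{lem:T} in the second.
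\end{proof}

\section{Domains with Lipschitz boundary}\label{S4}

In this section $\Omega\subset\subset\C^d$ is a locally Gromov hyperbolic domain with Lipschitz boundary. It is complete hyperbolic and locally connected along the boundary. To apply Theorem~\ref{thm:main}, we must exclude nonconstant limit discs. As in \cite{GS,NTT,Z2,BGNT}, we translate such discs into the domain. In place of convexity we use the maximum principle, at a point farthest from the origin.

We first fix notation near a point $p\in\partial\Omega$. Let $U$ be as in Definition~\ref{def:loc}. After a unitary change of coordinates, there is a box $Q\subset U$ around $p$ in which $\Omega$ is the connected set $\{\Re z_1>\Phi(\Im z_1,z_2,\dots,z_d)\}$, with $\Phi$ Lipschitz. Let $Y$ be the component of $\Omega\cap U$ containing $\Omega\cap Q$, and put $e=(1,0,\dots,0)$. There are $r,c>0$ such that $B=B(p,r)\subset Q$ and, for $0<s\le r$,
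\begin{equation}\label{eq:cone}
B(z+se,cs)\subset Y\quad(z\in\overline\Omega\cap B),\qquad
y-se\notin\overline\Omega\quad(y\in\partial\Omega\cap B).
\end{equation}
In particular, for $y\in\partial\Omega\cap B$ the curve
\[
\alpha_y(t)=y+r\exp(-t)\,e,\qquad t\ge0,
\]
is $(1/c)$-Lipschitz for $K_Y$.

\subsection{Dimension two}

\begin{proof}[Proof of Theorem~\ref{thm:lip}(1)]
By Corollary~\ref{cor:main}, it suffices to show that $\partial\Omega$ contains no nonconstant analytic disc. Suppose that it does.

\medskip
\noindent{\bf Step 1.} {\sl The discs in $\partial\Omega$ form a complex curve.}

Work in the coordinates above, near any boundary point. Two boundary points in $B$ never differ by a nonzero real multiple of $e$. By the open mapping theorem, a holomorphic germ $h$ with $h(0)=0$ must therefore vanish identically if each $h(\zeta)e$ is a difference of two such points.

Let $\psi=(\psi_1,\psi_2)$ be a nonconstant holomorphic germ at $0$ with values in $\partial\Omega\cap B$. Then $\psi_2$ is nonconstant, since otherwise we could take $h=\psi_1-\psi_1(0)$. After a change of parameter, $\psi_2=\psi_2(0)+\zeta^m$. Taking $h(\zeta)=\psi_1(\zeta)-\psi_1(\omega\zeta)$ for the $m$-th roots of unity $\omega$, we find that $\psi_1=g(\psi_2)$ with $g$ holomorphic. So the image of $\psi$ is the germ of the graph $z_1=g(z_2)$. Taking $h=g-\tilde g$ shows that at most one such germ passes through a given point.

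These graphs make the union of all nonconstant discs in $\partial\Omega$ into a one-dimensional complex manifold, injectively immersed in $\C^2$. Let $L$ be one of its components. Every holomorphic disc in $\partial\Omega$ with center in $L$ is a holomorphic map into $L$. Since $L$ carries nonconstant bounded holomorphic functions, it is a noncompact hyperbolic Riemann surface. Hence $K_L$ is proper, geodesic and unbounded.

\medskip
\noindent{\bf Step 2.} {\sl A lower bound near $L$.}

Let $p$ be a point of the Euclidean closure of $L$ which is farthest from the origin, and take $Y,B,e,r,c$ at $p$. By the maximum principle, $L\subset B(0,|p|)$. In this ball, Kobayashi balls of fixed radius shrink to $p$ as their centers tend to $p$. So, given $R>0$, there is $x\in L$ such that the $K_L$-ball $L_1$ of center $x$ and radius $2R+1$ is relatively compact in $B$. Let $L_0$ be the concentric ball of radius $2R$. Every disc in $L$ centered in $\overline{L_0}$ maps $\frac12\overline\D$ into $L_1$.

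The map $\Psi(y,\tau)=y+\tau e$ is injective on the compact set $\overline{L_1}\times\{0\}$. By Step 1, it is a local biholomorphism at each point of this set. So, for some $\epsilon\in(0,r)$, it maps $L_1\times\epsilon\D$ biholomorphically onto an open set $W$. Write $\Psi^{-1}=(\pi,\tau)$. By \eqref{eq:cone}, $\tau$ omits $(-\infty,0]$ on $\Omega\cap W$.

If $\epsilon_0\in(0,\epsilon)$ is small enough, every holomorphic disc in $\Omega$ with center in $W_0=\Psi(L_0\times\epsilon_0\D)$ maps $\frac12\D$ into $W$. Indeed, a sequence of counterexamples with $\epsilon_0\to0$ would subconverge to a limit disc centered in $\overline{L_0}$. This disc lies in $\partial\Omega$, hence in $L$, so it maps $\frac12\overline\D$ into $L_1\subset W$. This contradicts the uniform convergence on $\frac12\overline\D$.

The Kobayashi metric of $\C\setminus(-\infty,0]$ is at least $|d\tau|/(4|\tau|)$. We conclude that
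\begin{equation}\label{eq:lower}
k_\Omega(z;v)\ge\frac18\max\Big\{k_L(\pi(z);d\pi(v)),\ \frac{|d\tau(v)|}{|\tau(z)|}\Big\},\qquad z\in\Omega\cap W_0.
\end{equation}

\medskip
\noindent{\bf Step 3.} {\sl A large square in $Y$.}

Let $\sigma:[0,R]\to L$ be a unit speed geodesic with $\sigma(0)=x$, and put
\[
H(u,t)=\sigma(u)+\epsilon_0\exp(-R-t)\,e\in Y,\qquad(u,t)\in[0,R]^2.
\]
Consider a curve in $\Omega$ starting at $H(u,t)$. It can leave $W_0$ only after $\pi$ has moved by at least $R$ in $L$, or $\log|\tau|$ has increased by at least $R$. Hence \eqref{eq:lower} gives
\[
K_Y(H(u,t),H(u',t'))\ge K_\Omega(H(u,t),H(u',t'))\ge\tfrac18\max\{|u-u'|,|t-t'|\}.
\]
On the other hand, $L_1+se\subset Y$ for $0<s\le r$, and $k_{L_1}\le2k_L$ on $L_0$. Together with \eqref{eq:cone}, this gives
\[
K_Y(H(u,t),H(u',t'))\le2|u-u'|+|t-t'|/c.
\]
Neither $Y$ nor $c$ depends on $R$, so this contradicts ($*$).
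\end{proof}

\subsection{Arbitrary dimension}

For $y,y'\in\partial\Omega$ put
\[
\overline K(y,y')=\liminf_{z\to y,\ z'\to y'}K_\Omega(z,z').
\]
This function is lower semicontinuous. A {\sl limit path} is a curve $\gamma:[0,R]\to\partial\Omega$ which is a Euclidean uniform limit of curves $\gamma_n$ in $\Omega$ that are $1$-Lipschitz for $K_\Omega$. Limit paths are Lipschitz for the Euclidean distance. If $\overline K(y,y')<\infty$, then by the Arzel\`a--Ascoli theorem a limit path joins $y$ to $y'$. In particular, any two points of a limit disc are joined by a limit path.

Call a compact set $E\subset\partial\Omega$ {\sl saturated} if every limit path starting in $E$ stays in $E$. Let $Z$ be the closure of the set of centers of nonconstant limit discs.

\begin{lemma}\label{lem:extreme}
The set $Z$ is saturated. If $E$ is saturated and $q\in E$ is farthest from the origin, then $\overline K(q,y)=\infty$ for all $y\in\partial\Omega\setminus\{q\}$.
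\end{lemma}

\begin{proof}
For $y\in\partial\Omega$, let $I(y)$ be the set of derivatives $\psi'(0)$ of limit discs with $\psi(0)=y$. Let $\gamma=\lim\gamma_n$ be a limit path which is differentiable at $t$. We claim that $\gamma'(t)$ lies in the closed convex hull of $I(\gamma(t))$.

Let $\lambda$ be a real linear form and $\mu>\sup_{I(\gamma(t))}\lambda$. The set $I(\gamma(t))$ is circled. By Montel's theorem, $|\lambda(v)|\le\mu\,k_\Omega(z;v)$ for all $z\in\Omega$ near $\gamma(t)$. So, for large $n$, $\lambda\circ\gamma_n$ is $\mu$-Lipschitz on a fixed neighborhood of $t$. Hence $\lambda(\gamma'(t))\le\mu$, which proves the claim.

In particular, a limit path is locally constant outside $Z$. So $Z$ is saturated.

Now let $\gamma$ be a limit path starting at $q$; it stays in $E$. We may assume $q\ne0$, and rescale so that $|q|=1$. Limit discs $\psi$ centered in $E$ stay in $E$, hence in the closed unit ball. By the Schwarz--Pick lemma,
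\[
|\langle\psi'(0),\psi(0)\rangle|\le1-|\psi(0)|^2,\qquad|\psi'(0)|^2\le1-|\psi(0)|^2.
\]
Both conditions are convex in $\psi'(0)$. So $u=1-|\gamma|^2$ satisfies $|u'|\le2u$ and $|\gamma'|^2\le u$ almost everywhere. Since $u(0)=0$, we get $u\equiv0$, and $\gamma$ is constant.
\end{proof}

Under \eqref{eq:G}, the curves $\alpha_y$ escape linearly, but we do not know that they are quasi-geodesics. The next lemma replaces the stability of quasi-geodesics, which is used at this point in \cite{Z2,BGNT}.

\begin{lemma}\label{lem:drift}
Let $(X,d)$ be proper, geodesic and $\delta$-hyperbolic, with $\delta>0$. Let $\alpha,\beta:[0,\infty)\to X$ be $A$-Lipschitz curves such that $d(o,\alpha(t))$ and $d(o,\beta(t))$ are at least $at-b$, where $a>0$.
\begin{enumerate}
\item There is $b_1=b_1(A,a,b,\delta)$ such that $(\alpha(t)|\alpha(t'))_o\ge at-b_1$ for all $t'\ge t$. In particular, $\alpha$ converges to a point $\alpha(\infty)$ of the Gromov boundary.
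\item There is $M=M(A,a,\delta)$ such that, if $\alpha(\infty)=\beta(\infty)$, then $d(\alpha(t_n),\beta(t_n'))\le M$ for some $t_n,t_n'\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $T=6\delta/a$. We use the inequality $(x|y)_o\ge d(o,x)-d(x,y)$.

(1) Let $x_k=\alpha(\min\{t+kT,t'\})$ for $0\le k\le n$, where $n$ is the first index with $t+nT\ge t'$. Put $m=at-b-AT$. Then $(x_k|x_{k+1})_o\ge m+6k\delta$ for $k<n$. Downward induction on $k$ gives $(x_k|x_n)_o\ge m+6k\delta-\delta$. Take $k=0$.

(2) Let $\gamma$ be a geodesic ray from $o$ to $\alpha(\infty)$. Put
\[
P(x)=\lim_{s\to\infty}(x|\gamma(s))_o,\qquad D(x)=d(o,x)-P(x).
\]
The limit exists by monotonicity, and $P$ is $1$-Lipschitz. Hyperbolicity gives
\begin{equation}\label{eq:P}
(x|y)_o\ge\min\{P(x),P(y)\}-\delta,\qquad P(y)\ge\min\{P(x),(x|y)_o\}-\delta.
\end{equation}
By (1), $P(\alpha(t))\ge at-b_1-\delta$.

Put $M_0=AT+2\delta$. If $D(x)\ge M_0$ and $d(x,y)\le AT$, then $(x|y)_o\ge P(x)+2\delta$. The second inequality in \eqref{eq:P}, used in both orders, then gives $|P(x)-P(y)|\le\delta$. So $P\circ\alpha$ oscillates by at most $2\delta$ on every interval $[kT,(k+1)T]$ on which $D\circ\alpha$ takes a value at least $M_0$.

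The image of $[0,nT]$ under $P\circ\alpha$ contains the interval from $P(\alpha(0))$ to $6n\delta-b_1-\delta$. Apart from a set of measure at most $2n\delta$, this interval lies in
\[
S_\alpha=\{P(\alpha(t)):D(\alpha(t))<M_0\}.
\]
Thus $S_\alpha$ has lower density at least $2/3$ in $[0,\infty)$. The same holds for $S_\beta$, so $S_\alpha\cap S_\beta$ is unbounded. Finally, if $P(x)=P(y)$ and $D(x),D(y)<M_0$, the first inequality in \eqref{eq:P} gives $d(x,y)\le2M_0+2\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lip}(2)]
Take $Y,B,e$ at some $p\in\partial\Omega$, and a base point in $Y$. Since $K_Y\ge K_\Omega$, \eqref{eq:G} shows that the curves $\alpha_y$, $y\in\partial\Omega\cap B$, satisfy the hypotheses of Lemma~\ref{lem:drift} in $Y$, with uniform constants. Put $\xi(y)=\alpha_y(\infty)$. For fixed $t$, the point $\alpha_y(t)$ depends continuously on $y$. So Lemma~\ref{lem:drift}(1) shows that $\xi$ is continuous, and that
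\begin{equation}\label{eq:conv}
\alpha_{y_n}(t_n)\to\xi(y)\quad\text{whenever }y_n\to y\text{ and }t_n\to\infty.
\end{equation}
By Lemma~\ref{lem:drift}(2), there is $M$ such that
\begin{equation}\label{eq:M}
\xi(y)=\xi(y')\quad\Longrightarrow\quad\overline K(y,y')\le M.
\end{equation}

We first prove (D). Suppose $Z\ne\emptyset$, and let $p\in Z$ be farthest from the origin. By Lemma~\ref{lem:extreme} and the lower semicontinuity of $\overline K$, for $x\in\partial\Omega$ close to $p$ the set $\{y:\overline K(x,y)\le M\}$ lies in $B(p,r/2)$. Choose such an $x\in B$ which is the center of a nonconstant limit disc. By \eqref{eq:M} and the continuity of $\xi$,
\[
E=\{y\in\partial\Omega\cap B:\xi(y)=\xi(x)\}
\]
is a compact subset of $B(p,r/2)$.

We claim that $E$ is saturated. Let $\gamma=\lim\gamma_n$ be a limit path with $\gamma(t_0)\in E$. For $t$ close to $t_0$ and $n$ large, the arc of $\gamma_n$ between $t_0$ and $t$ lies in $B(p,3r/4)$. By \eqref{eq:royden}, its length in $\Omega\cap B$ is at most a constant $C$. Translation by $se$ maps $\Omega\cap B$ into $Y$, so
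\[
K_Y(\gamma_n(t_0)+se,\gamma_n(t)+se)\le C,\qquad0<s\le r.
\]
Letting $n\to\infty$, we see that $\alpha_{\gamma(t_0)}$ and $\alpha_{\gamma(t)}$ stay at bounded distance in $Y$. Hence $\gamma(t)\in E$. So $\gamma^{-1}(E)$ is open and closed, which proves the claim.

By Lemma~\ref{lem:extreme} and \eqref{eq:M}, $E$ is a single point. But $E$ contains the nonconstant limit disc centered at $x$. This contradiction proves (D). By Lemma~\ref{lem:T} and Theorem~\ref{thm:main}, $\Omega$ is Gromov hyperbolic.

We may now repeat the first paragraph with $Y=\Omega$, using finitely many charts which cover $\partial\Omega$. Every sequence in $\Omega$ converging to $y\in\partial\Omega$ is eventually of the form in \eqref{eq:conv}. So the identity extends to a continuous map $\overline\Omega\to\overline\Omega^G$. It sends $\partial\Omega$ to the Gromov boundary, and it is onto by compactness. If $y$ and $y'$ have the same image, then $\overline K(y,y')<\infty$ by Lemma~\ref{lem:drift}(2), and $y=y'$ by Lemma~\ref{lem:basic}(3). Thus the extension is a homeomorphism. Gromov model domains are visible by \cite[Lemma~3.1]{BGNT}.
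\end{proof}

\begin{remark}\label{rem:G}
Let $\Omega$ be a bounded Lipschitz domain. Suppose that, for some $r_0>0$, through every $q\in\partial\Omega$ there passes a complex hyperplane $H_q$ missing $\Omega\cap B(q,r_0)$. This is the case for $\C$-convex domains. Then \eqref{eq:G} holds.

Indeed, let $z$ be close to $\partial\Omega$ and let $q$ be a nearest boundary point. Put $s=|z-q|$, $\mathbf n=(z-q)/s$ and $\lambda(w)=\langle w-q,\mathbf n\rangle$. Since $H_q$ misses $B(z,s)$, we have $H_q=\{\lambda=0\}$. The exterior cone at $q$ also misses $B(z,s)$, so $\Re\langle e,\mathbf n\rangle$ is bounded below by a positive constant. By \eqref{eq:cone}, $\lambda$ omits the half-line $(-\infty,0]\cdot\langle e,\mathbf n\rangle$ on $\Omega\cap B(q,r_1)$, for a uniform $r_1>0$. Localization gives $k_\Omega(z;v)\ge c'|\langle v,\mathbf n\rangle|/s$, with a uniform $c'>0$. Hence $\log\dist(\cdot,\partial\Omega)$ is Lipschitz for $K_\Omega$.
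\end{remark}

\section{Two examples}\label{S5}

In this section we prove Theorem~\ref{thm:examples}.

\subsection{Condition (T) cannot be omitted}

Let
\[
\Omega_1=\{x+iy:0<x<2,\ |y|<2\}\setminus\bigcup_{n\ge1}\{1/n+iy:|y|\le1\}.
\]
The half-planes $U_\pm=\{\pm y>-1/2\}$ cover $\C$. Each $\Omega_1\cap U_\pm$ is a simply connected domain, hence biholomorphic to $\D$. So $\Omega_1$ is locally Gromov hyperbolic. Being planar, it satisfies (D).

The winding numbers around the slits are linearly independent functionals on $H_1(\Omega_1;\R)$. They all vanish on loops of diameter less than $2$. So (T) fails, and by Theorem~\ref{thm:main}, $\Omega_1$ is not Gromov hyperbolic.

\subsection{Condition (D) cannot be omitted}

Write $z=x+iy\in\R^2+i\R^2$. Choose smooth functions $\chi,u,v:\R\to[0,\infty)$ as follows:
\begin{itemize}
\item $\chi$ is convex, $\chi=0$ on $[0,\infty)$, and $\chi(-1)=1$;
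\item $u$ is even and $2\pi$-periodic, $u=0$ on $[-1,1]$, $u'>0$ on $(1,\pi)$, and $u(\pi)=2$;
\item $v=0$ on $(-\infty,1]$, $v'>0$ on $(1,2)$, and $v=1$ on $[2,\infty)$.
\end{itemize}
Put $h(x)=\chi(x_2)+u(x_1)v(x_2)$. Then $1$ is a regular value of $h$, and $\{h<1\}$ is a neighborhood of the comb
\[
\Gamma=\{x_2=0\}\cup\{x_1\in2\pi\Z,\ x_2\ge0\}\subset\R^2.
\]
Fix $\epsilon\in(0,1)$ so small that $|y|^2+\epsilon^2h(x)$ is strictly plurisubharmonic. Define the domains
\[
D=\{|y|^2+\epsilon^2\chi(x_2)<\epsilon^2\},\qquad D'=\{|y|^2+\epsilon^2h(x)<\epsilon^2\}\subset D.
\]
The domain $D$ is convex and invariant under real translations of $z_1$. Both coordinates map $D$ into a strip, so there is $c>0$ with
\begin{equation}\label{eq:strip}
K_{D'}(z,w)\ge K_D(z,w)\ge c|z-w|.
\end{equation}
Also, $D$ contains the ball of radius $\epsilon$ around each real point with $x_2\ge1$. So a Euclidean half-plane embeds in $(D,K_D)$ in a bi-Lipschitz way. By ($*$), $D$ is not Gromov hyperbolic.

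\begin{proposition}\label{prop:comb}
$(D',K_{D'})$ is complete and Gromov hyperbolic.
\end{proposition}

\begin{proof}
We first construct local models. For $\rho>1$, let $h_\rho\ge0$ be a smooth proper convex function on $\R^2$ which vanishes exactly on $\{|x|\le\rho\}$. For $a\in(2\pi\Z)^2$ put
\[
P(a,\rho)=\{|y|^2+\epsilon^2\big(h(x)+\lambda h_\rho(x-a)\big)<\epsilon^2\}\subset D'.
\]
By Sard's theorem, applied to $(1-h)/h_\rho(\cdot-a)$, we can choose $\lambda=\lambda(\rho)>0$ so that all these bounded sets have smooth boundary. Their components are strongly pseudoconvex. By \cite{BB} they are Gromov model domains, and hence visible.

For fixed $\rho$ there are only finitely many such components up to translation. Indeed, $h$ is periodic in $x_1$, independent of $x_2$ for $x_2\ge2$, and at least $1$ for $x_2\le-1$. By \eqref{eq:strip} and Royden's lemma, there is $A$ such that
\begin{equation}\label{eq:model}
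l_{P(a,\rho)}(\gamma)\le A\,l_{D'}(\gamma)\quad\text{for curves $\gamma$ in }D'\cap\{|x-a|<\rho-1\}.
\end{equation}
Completeness now follows as in Lemma~\ref{lem:basic}(1).

Below, diameters are Euclidean, and $C$ denotes uniform constants. We need two facts.

\smallskip
(a) {\sl If a curve $\gamma$ in $D'$ starts at $z$ and has diameter at least $1$, then $z$ can be joined to $\Gamma$ by a curve of diameter at most $C$ and length at most $C(l_{D'}(\gamma)+1)$.}

Choose $a$ with $|\Re z-a|<5$, and let $P$ be the component of $P(a,10)$ containing $z$. Let $w$ be the first point of $\gamma$ with $|w-z|=1/2$. By \eqref{eq:model}, $K_P(z,w)\le A\,l_{D'}(\gamma)$. By visibility, a $K_P$-geodesic from $z$ to $w$ meets a fixed compact subset of $P$. Up to translation, only finitely many such compact sets occur. Their points can be joined to $\Gamma$ in $D'$ by curves of uniformly bounded length and diameter: first shrink $y$ to $0$, then move $x_1$ to the nearest point of $2\pi\Z$, and finally increase $x_2$ to $0$ if it is negative.

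\smallskip
(b) {\sl If two points of $\Gamma$ are joined in $D'$ by a curve of bounded diameter, then the segment of the tree $\Gamma$ between them has bounded Euclidean and Kobayashi length.}

The domain $D'$ misses $\{x_1\in\pi+2\pi\Z,\ x_2\ge2\}$. So the two points lie on the same vertical half-line of $\Gamma$, or both are at bounded distance from $\{x_2=0\}$. This bounds the Euclidean length. The Kobayashi length is then bounded because $D'$ contains a ball of fixed radius around each point of $\Gamma$.

\smallskip
We now verify \eqref{eq:iso} in $D'$. Let $f,g$ be bounded and $1$-Lipschitz for $K_{D'}$. They are also $1$-Lipschitz for the Kobayashi distance of every subdomain. By \eqref{eq:model} and Lemma~\ref{lem:crit}, applied to the models with one large $\rho$, inequality \eqref{eq:iso} holds uniformly for loops whose diameter is below any given bound.

Let $\gamma$ be a loop of diameter greater than $2$. Cut it into arcs $\gamma_1,\dots,\gamma_n$ with diameters in $[1,2]$ and lengths $l_1,\dots,l_n$. By \eqref{eq:strip}, $l_i\ge c$. Join the initial point of $\gamma_i$ to $\Gamma$ by a curve $\beta_i$ as in (a). Join the endpoint of $\beta_i$ to that of $\beta_{i+1}$ by a segment $\eta_i\subset\Gamma$ as in (b), with indices taken modulo $n$. Then
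\[
\gamma=\sum_i(\gamma_i+\beta_{i+1}-\eta_i-\beta_i)+\sum_i\eta_i.
\]
The last sum is a loop in a tree, so $f\,dg$ has integral zero along it. The $i$-th loop in the first sum has bounded diameter and length at most $C(l_i+l_{i+1})$. Hence $|\oint_\gamma f\,dg|\le C\,l_{D'}(\gamma)$, and Lemma~\ref{lem:crit} applies.
\end{proof}

It remains to embed $D$ suitably. Put
\[
F(z)=\Big(\exp(iz_1),\ \frac1{z_2+iz_1+3}\Big),\qquad\Omega_2=F(D).
\]
On $D$ we have $|y|<1$ and $x_2>-1$. So $\Re(z_2+iz_1+3)>1$, and $F$ is bounded. If $F(z)=F(z')$, then $z_1'=z_1+2\pi k$ and $z_2'=z_2-2\pi ik$ for some $k\in\Z$, which forces $k=0$. Thus $\Omega_2$ is a bounded domain biholomorphic to $D$. It is contractible and not Gromov hyperbolic.

Let $p\in\partial\Omega_2$. Then $p_1\ne0$; let $\theta$ be an argument of $p_1$. Put $D'_\theta=D'+(\theta,0)\subset D$ and
\[
U=\{w\in\C^2:w_1\ne0,\ |\arg(w_1\exp(-i\theta))|<1\}\cup F(D'_\theta).
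\]
This is an open neighborhood of $p$. Since $u=0$ on $[-1,1]+2\pi\Z$, the domain $D'_\theta$ contains every point of $D$ with $x_1\in(\theta-1,\theta+1)+2\pi\Z$. Therefore $\Omega_2\cap U=F(D'_\theta)$. By Proposition~\ref{prop:comb}, this set is connected, complete hyperbolic and Gromov hyperbolic. The proof of Theorem~\ref{thm:examples} is complete.

\end{document}
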